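\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{Rk}[equation]{Remark}

\newcommand{\g}{\(\mathrm{G}_2\)}
\newcommand{\CH}{\mathcal{H}_3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\bM}{\breve{\mathrm{M}}}
\newcommand{\bph}{\breve{\phi}}
\newcommand{\bom}{\breve{\omega}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\wedge}
\newcommand{\vol}{\mathrm{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Unboundedness of the Hitchin functional via localised scaling]{Unboundedness of the Hitchin functional on \g\ 3-forms via localised scaling, and collapse to a flat orbifold}
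\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mayther showed that the Hitchin functional on closed \g\ 3-forms has no upper bound on the product of a Nakamura manifold with a circle, or on the manifold of Fern\'andez--Fino--Kovalev--Mu\~noz, and he described large volume limits of both. This paper gives short proofs of these theorems. On the second manifold, unboundedness follows from adding multiples of one explicit exact 3-form, which vanishes wherever singularities have been resolved. The collapsing theorem is proved with a new family of 3-forms, whose limit is a flat orbifold. No general convergence theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

A 3-form \(\phi\) on an oriented 7-dimensional real vector space is a \g\ 3-form if it can be written as
\[
\phi=\theta^{123}+\theta^{145}+\theta^{167}+\theta^{246}-\theta^{257}-\theta^{347}-\theta^{356}
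\]
in some oriented basis of covectors, called a \g\ basis. Such forms make up an open set. The metric \(g_\phi=\sum(\theta^i)^2\) and the volume form \(\vol_\phi=\theta^{1\dots7}\) depend only on \(\phi\), and do so smoothly. Note that \(g_{s\phi}=s^{2/3}g_\phi\) for \(s>0\). Given a closed \g\ 3-form \(\phi\) on a closed 7-manifold, let \([\phi]_+\) be the set of \g\ 3-forms cohomologous to it. Hitchin \cite{Hit} introduced the functional
\[
\CH:[\phi]_+\to(0,\infty),\qquad \phi'\mapsto\int\vol_{\phi'},
\]
and identified its critical points with the torsion-free forms in the class. Bryant \cite{Bry} studied its gradient flow and asked whether \(\CH\) is bounded above; he also gave an example in which it is not. Mayther \cite{May1} added two further examples and found a collapsed limit for each. My purpose is to simplify his proofs, chiefly for the second example, which occupies most of \cite{May1}.

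The first example is \(N=X\times S^1\), with \(X\) the Nakamura manifold of de Bartolomeis--Tomassini \cite{dBT}. It carries closed \g\ 3-forms \(\phi(\alpha,\beta,\lambda)\), modelled on those of Fern\'andez \cite{Fer}, and a fibration \(\mathfrak p:N\to\R/\ell\Z\), where \(\ell=\log\frac{3+\sqrt5}{2}\). These are defined in \S\ref{N}. The parameters range over \(\alpha,\beta\in\R\setminus\{0\}\) and \(\lambda\in\C\setminus\{0\}\).

\begin{Thm}\label{UA}
Distinct triples \((\alpha,\beta,\lambda)\) give distinct classes \([\phi(\alpha,\beta,\lambda)]\in H^3_{\mathrm{dR}}(N)\), and \(\CH\) is unbounded above on each \([\phi(\alpha,\beta,\lambda)]_+\).
\end{Thm}

\begin{Thm}\label{CT}
The family \(\phi(\alpha,\beta,\lambda;\mu)\) of unbounded volume defined in \eqref{N-family} collapses along the fibres of \(\mathfrak p\). That is, in the Gromov--Hausdorff sense,
\[
\big(N,\mu^{-12}\phi(\alpha,\beta,\lambda;\mu)\big)\to\big(\R/\ell\Z,\ \alpha^2|\lambda|^{-4/3}g_{\mathrm{Eucl}}\big)\quad\text{as }\mu\to\infty.
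\]
\end{Thm}

The second example is the pair \((\bM,\bph)\) of Fern\'andez--Fino--Kovalev--Mu\~noz \cite{FFKM}, obtained by resolving the quotient of a nilmanifold by an involution; see \S\ref{constr}.

\begin{Thm}\label{FFKM-UA}
The functional \(\CH\) is unbounded above on \([\bph]_+\).
\end{Thm}

The proof in \cite{May1} multiplies the term \(\theta^{123}\) of the nilmanifold's 3-form by a large constant. The singularities must then be resolved afresh for each value of the constant, with uniform estimates and without changing the cohomology class. All of this can be avoided by using a function in place of the constant. For any function \(b\) of the coordinate \(x^2\) on the nilmanifold,
\[
b(x^2)\,\theta^{123}=\dd\big(b(x^2)\,\theta^{25}\big),
\]
and \(b\) can be chosen to vanish on the whole surgery region. Adding large multiples of this form to \(\bph\) proves Theorem \ref{FFKM-UA}.

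The manifold \(\bM\) has a singular fibration \(\pi\) over \(B=(\mathbb T^2/\{\pm1\})\times S^1\). Let \(d_B\) be the distance function of the flat orbifold metric on \(B\) specified in \S\ref{constr}.

\begin{Thm}\label{FFKM-CT}
There is a family \((\bph^\mu)_{\mu\in[1,\infty)}\) in \([\bph]_+\) with \(\CH(\bph^\mu)\to\infty\) which collapses along the fibres of \(\pi\). Precisely, the distance function \(d^\mu\) of \(\mu^{-6}\bph^\mu\) satisfies
\[
\sup_{x,y\in\bM}\big|d^\mu(x,y)-d_B(\pi x,\pi y)\big|=O(\mu^{-1}),
\]
and so \((\bM,\mu^{-6}\bph^\mu)\to(B,d_B)\) in the Gromov--Hausdorff sense as \(\mu\to\infty\).
\end{Thm}

The corresponding result \cite[Thm.~1.4]{May1} concerns the family built in the course of that paper's unboundedness proof, and relies on the collapsing theorem of \cite{May2}. Its limit is a metric of Finsler type on \(B\), Euclidean outside a neighbourhood of the singular set. The family used here is a different one, with the same rescaling and the same fibration; its limit is flat, and the convergence has a rate. I do not recompute the limit of Mayther's family. The simplification comes from keeping the regular fibres coassociative throughout, so that positivity and the metric are given by exact formulae.

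Several ingredients are borrowed. The use of scaling to prove unboundedness is Mayther's, as are Lemma \ref{scaling}(2), the family on \(N\), and the idea of pulling back the Eguchi--Hanson gluing by a dilation of one complex coordinate. The proof of Theorem \ref{UA} was already short, and I follow it. That a 3-form from the base of a coassociative fibration can be added to a closed \g\ 3-form appears in Donaldson's work on adiabatic limits \cite[\S2]{Don}. What is added here is the localisation in \S\ref{proof-UA}, and the construction and distance estimate of \S\ref{limit}. Only definitions are quoted from \cite{May1}, and nothing from \cite{May2}.

\section{Unboundedness of \(\CH\) via localised scaling}

A 4-plane \(V\) is coassociative for a \g\ 3-form \(\phi\) if \(\phi|_V=0\). In that case put \(H=V^\perp\). Write \(\phi_H\) and \(g_H\) for the pull-backs of \(\phi\) and \(g_\phi\) by the orthogonal projection onto \(H\), and put \(g_V=g_\phi-g_H\).

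\begin{Lem}\label{scaling}
(1) If \(V\) is coassociative for \(\phi\) and \(s>0\), then \(\phi+(s-1)\phi_H\) is a \g\ 3-form, with metric \(s^{2/3}g_H+s^{-1/3}g_V\) and volume form \(s^{1/3}\vol_\phi\).

(2) Let \(\omega\) be a positive \((1,1)\)-form and \(\Omega\) a non-zero \((2,0)\)-form on \(\C^2\), and define \(\nu>0\) by \(2\omega^2=\nu^2\,\Omega\w\overline\Omega\). Let \(g^1,g^2,g^3\) be a basis of \((\R^3)^*\). Then
\[
g^{123}+g^1\w\omega-g^2\w\Re\Omega+g^3\w\Im\Omega
\]
is a \g\ 3-form on \(\R^3\oplus\C^2\), oriented by its volume form \(\frac14\nu^{2/3}g^{123}\w\Omega\w\overline\Omega\). With \(g_\omega\) the Hermitian metric of \(\omega\), its metric is
\[
\nu^{4/3}(g^1)^2+\nu^{-2/3}\big[(g^2)^2+(g^3)^2+g_\omega\big].
\]
\end{Lem}

\begin{proof}
(1) The group \(\mathrm G_2\) acts transitively on coassociative planes \cite[\S IV.1]{HL}, so there is a \g\ basis in which \(V\) is the common kernel of \(\theta^1,\theta^2,\theta^3\). Then \(\phi_H=\theta^{123}\), and each of the other six terms of \(\phi\) has exactly one index in \(\{1,2,3\}\). Multiplying \(\theta^1,\theta^2,\theta^3\) by \(s^{1/3}\) and \(\theta^4,\dots,\theta^7\) by \(s^{-1/6}\) gives a \g\ basis for the new form.

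(2) If \(\nu=1\), write \(\omega=\theta^{45}+\theta^{67}\) and \(\Omega=-(\theta^4+i\theta^5)\w(\theta^6+i\theta^7)\); then \((g^1,g^2,g^3,\theta^4,\dots,\theta^7)\) is a \g\ basis. In general, replace the data by \(\nu^{2/3}g^1\), \(\nu^{-1/3}g^2\), \(\nu^{-1/3}g^3\), \(\nu^{-2/3}\omega\) and \(\nu^{1/3}\Omega\). This leaves the 3-form unchanged and makes \(\nu=1\).
\end{proof}

The lemma is pointwise, so \(s\) may be a function, and may equal 1 on most of the manifold.

\begin{Prop}\label{criterion}
Let \(\phi\) be a closed \g\ 3-form on a closed 7-manifold, and let \(V\) be a coassociative distribution on an open subset. Let \(u\geqslant0\) be a smooth function, compactly supported in that subset and not identically zero. If \(u\phi_H\), extended by zero, is exact, then \(\CH\) is unbounded above on \([\phi]_+\).
\end{Prop}

\begin{proof}
For \(t\geqslant0\), Lemma \ref{scaling}(1) with \(s=1+tu\) shows that \(\phi+tu\phi_H\in[\phi]_+\) and
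\[
\CH(\phi+tu\phi_H)=\int(1+tu)^{1/3}\vol_\phi\geqslant t^{1/3}\int u^{1/3}\vol_\phi.\qedhere
\]
\end{proof}

\begin{Rk}
Suppose that some open subset is a bundle over a 3-ball with compact, connected, coassociative fibres. A bump 3-form on the ball, of the appropriate sign, pulls back to a form \(u\phi_H\) which is Poincar\'e dual to a multiple of the fibre. Thus \(\CH\) is unbounded above whenever the fibre is null-homologous over \(\R\) in the whole manifold. On the other hand, \(\int u\phi_H\w{*\phi}=\int u\,\vol_\phi>0\), so Proposition \ref{criterion} never applies to a torsion-free \(\phi\).
\end{Rk}

\section{The unboundedness of \(\CH\) on \((N,\phi(\alpha,\beta,\lambda))\)}\label{N}

I use the presentation in \cite[\S3]{May1} of the manifold of \cite{dBT}. Give \(\C^3\) the group law
\[
(u^1,u^2,u^3)*(w^1,w^2,w^3)=\big(u^1+w^1,\ e^{-w^1}u^2+w^2,\ e^{w^1}u^3+w^3\big),
\]
and put \(m=\frac{\sqrt5-1}{2}\). Then \(X\) is the right quotient by the lattice generated by \((\ell,0,0)\), \((2\pi i,0,0)\), \((0,-m,1)\), \((0,1,m)\), and \(2\pi i\) times each of the last two vectors. The function \(\Re w^1\) induces the fibration \(\mathfrak p:N=X\times S^1\to\R/\ell\Z\), whose fibres are 6-tori.

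The forms \(\dd w^1=g^1+ig^2\), \(\Theta^2=e^{w^1}\dd w^2\) and \(\Theta^3=e^{-w^1}\dd w^3\) are right-invariant, and so descend to \(X\). Let \(g^3\) be the standard 1-form on \(S^1\), and set
\[
\omega=\tfrac i2\big(\Theta^2\w\overline\Theta{}^2+\Theta^3\w\overline\Theta{}^3\big),\qquad
\rho=\tfrac i2\big(\Theta^2\w\overline\Theta{}^2-\Theta^3\w\overline\Theta{}^3\big),\qquad
\Omega=\Theta^2\w\Theta^3.
\]
The forms \(g^1,g^2,g^3,\Omega\) are closed, and \(\dd\rho=2g^1\w\omega\). For \(\mu\geqslant1\), define
\begin{equation}\label{N-family}
\phi(\alpha,\beta,\lambda;\mu)=\alpha\beta\,g^{123}+\alpha\mu^6g^1\w\omega-\beta\,g^2\w\Re(\lambda\Omega)+g^3\w\Im(\lambda\Omega),
\end{equation}
and let \(\phi(\alpha,\beta,\lambda)=\phi(\alpha,\beta,\lambda;1)\). These forms are closed. Lemma \ref{scaling}(2) applies to the data \((\alpha g^1,\beta g^2,g^3,\mu^6\omega,\lambda\Omega)\), with \(\nu=\mu^6/|\lambda|\), so they are \g\ 3-forms for the orientation \(\alpha\beta\,g^{123}\w\omega^2\).

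\begin{proof}[Proof of Theorem \ref{UA}]
Fix an orientation of \(N\) and put \(A=\int_Ng^{123}\w\Omega\w\overline\Omega\neq0\). The pairings of \(\phi(\alpha,\beta,\lambda)\) with the closed forms \(\Omega\w\overline\Omega\), \(g^{12}\w\Omega\) and \(g^{13}\w\Omega\) are, respectively,
\[
\alpha\beta A,\qquad\tfrac i2\overline\lambda A,\qquad\tfrac12\beta\overline\lambda A.
\]
Hence the cohomology class determines \((\alpha,\beta,\lambda)\). Since \(g^1\w\omega\) is exact, the class of \eqref{N-family} does not depend on \(\mu\). Its volume is proportional to \(\nu^{2/3}\), hence to \(\mu^4\).
\end{proof}

\section{The large volume limit of \((N,\phi(\alpha,\beta,\lambda;\mu))\)}

Two elementary facts suffice for both collapsing theorems. The first is that if a surjection between compact metric spaces changes all distances by at most \(e\), then their Gromov--Hausdorff distance is at most \(e/2\) \cite[Thm.~7.3.25]{BBI}. The second is the following.

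\begin{Lem}\label{lift}
Let \(p:Y\to Y'\) be a fibre bundle of compact, connected Riemannian manifolds, possibly with boundary, whose fibres are closed and connected, of intrinsic diameter at most \(D\). Suppose that \(|v|\leqslant L\,|\dd p(v)|\) whenever \(v\) is orthogonal to a fibre. Then \(d_Y(x,y)\leqslant L\,d_{Y'}(px,py)+D\).
\end{Lem}

\begin{proof}
Lift a path from \(px\) to \(py\) horizontally, starting at \(x\), and then travel to \(y\) inside its fibre.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CT}]
By Lemma \ref{scaling}(2), the metric of \(\mu^{-12}\phi(\alpha,\beta,\lambda;\mu)\) is
\[
\alpha^2|\lambda|^{-4/3}(g^1)^2+\mu^{-6}|\lambda|^{2/3}g_\omega+\mu^{-12}|\lambda|^{2/3}\big[\beta^2(g^2)^2+(g^3)^2\big].
\]
Thus \(\mathfrak p\) is a Riemannian submersion onto the stated circle, with fibres of diameter \(O(\mu^{-3})\). It does not increase distances, and by Lemma \ref{lift} it decreases them by at most \(O(\mu^{-3})\).
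\end{proof}

\section{The unboundedness of \(\CH\) on \((\bM,\bph)\)}

\subsection{The manifold \((\bM,\bph)\)}\label{constr}

This subsection recalls the construction of \cite{FFKM}, in the coordinates of \cite[\S5.2]{May1}. Let \(G\) be \(\R^7\) with the group law
\begin{align*}
a\cdot x=\big(&a^1+x^1,\ a^2+x^2,\ a^3+x^3,\ a^4+x^4+a^2x^1,\ a^5+x^5+a^3x^1,\\
&a^6+x^6-a^1x^4-a^1a^2x^1-\tfrac12a^2(x^1)^2,\ a^7+x^7-a^1x^5-a^1a^3x^1-\tfrac12a^3(x^1)^2\big).
\end{align*}
Put \(\Gamma=2\Z\times\Z^6\) and \(\M=\Gamma\backslash G\). The left-invariant forms \(\theta^i=\dd x^i\) (\(i=1,2,3\)) and
\[
\theta^4=\dd x^4-x^2\dd x^1,\quad\theta^5=\dd x^5-x^3\dd x^1,\quad\theta^6=\dd x^6+x^1\dd x^4,\quad\theta^7=\dd x^7+x^1\dd x^5
\]
descend to \(\M\), and
\[
\varphi=\theta^{123}+\theta^{145}+\theta^{167}-\theta^{246}+\theta^{257}+\theta^{347}+\theta^{356}
\]
is a closed \g\ 3-form, with \g\ basis \((\theta^1,-\theta^2,-\theta^3,\theta^4,\dots,\theta^7)\). Changing the signs of \(x^1,x^2,x^5,x^6\) is an automorphism of \(G\). It induces an involution \(\I\) of \(\M\), which changes the signs of \(\theta^1,\theta^2,\theta^5,\theta^6\) and preserves \(\varphi\). Let \(S\) be the fixed set of \(\I\).

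The coordinates \((x^1,x^2,x^3)\) define a \(\mathbb T^4\)-bundle \(q:\M\to\R^3/(2\Z\times\Z\times\Z)\). It induces a map from \(\M/\I\) to
\[
B=P\times S^1,\qquad P=\big(\R^2/(2\Z\times\Z)\big)/\{\pm1\},\qquad g_B=(\dd x^1)^2+(\dd x^2)^2+(\dd x^3)^2.
\]
The distribution \(V=\ker\dd q\) is coassociative for \(\varphi\), with \(\varphi_H=\theta^{123}\) and \(g_H=q^*g_B\). The surface \(P\) has four cone points, given by \(x^1\in\Z\), \(x^2\in\frac12\Z\). For \(r\leqslant\frac14\), let \(Z_r\subset\M\) be the preimage of the four open \(r\)-discs about them.

Each of the four components of \(Z_{1/4}\) contains a point \(\Gamma A\in S\): take \(A\) to be \(0\), \((1,0,\dots,0)\), \((0,\frac12,0,\dots,0)\) or \((1,\frac12,0,0,0,\frac34,0)\). The chart centred at a point \(\Gamma A\in S\) is
\[
y\mapsto\Gamma A\cdot(0,0,y^3,\dots,y^7)\cdot(y^1,y^2,0,\dots,0),\qquad w=y^1+iy^2,\quad z=y^5+iy^6.
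\]
The subgroup \(K=\{x^1=x^2=0\}\) is abelian and normal, so the periods of \((y^3,\dots,y^7)\) form the lattice \(A^{-1}(\Gamma\cap K)A\). If \(n\in\Z\) is the first coordinate of \(A\), this lattice consists of the vectors
\[
\big(a^3,\ a^4,\ a^5+na^3,\ a^6+na^4,\ a^7+na^5+\tfrac12n^2a^3\big),\qquad a^i\in\Z.
\]
The chart therefore identifies the component with \(\{|w|<\frac14\}\times\C/\Z[i]\times T\), where \(T\) is a 3-torus with coordinates \(y^3,y^4,y^7\). Another choice of centre in the same component only translates \(y^3,\dots,y^7\). In the chart, \(\I\) acts by \((w,z)\mapsto(-w,-z)\), and
\begin{equation}\label{theta-y}
\begin{gathered}
\theta^i=\dd y^i\ \ (i=1,2,3),\qquad\theta^4=\dd y^4-y^2\dd y^1,\qquad\theta^5=\dd y^5+y^1\dd y^3,\\
\theta^6=\dd y^6+y^1\dd y^4,\qquad\theta^7=\dd y^7+y^1\dd y^5+\tfrac12(y^1)^2\dd y^3.
\end{gathered}
\end{equation}
In particular, \(S\) consists of sixteen 3-tori. The \emph{tube of radius \(r\)} about one of them is \(\{|w|^2+|z|^2<r^2\}\times T\), in a chart centred on it. For \(r\leqslant\frac14\) these tubes are disjoint.

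Let \(\widetilde X\) be the blow-up of \(\C^2/\{\pm1\}\) at the origin, with exceptional curve \(E\). The form \(\Omega=\dd w\w\dd z\) extends to a holomorphic volume form on \(\widetilde X\). The manifold \(\bM\) is obtained from \(\M/\I\) by performing this blow-up in every tube, and \(\pi:\bM\to B\) is the map induced by \(q\). I use the same names for \(\I\)-invariant subsets of \(\M\) and for the corresponding subsets of \(\bM\). Write \(\omega_0=\dd y^{12}+\dd y^{56}\) and
\[
\Psi(\omega)=\dd y^{347}+\dd y^3\w\omega-\dd y^4\w\Re\Omega+\dd y^7\w\Im\Omega.
\]
The closed \g\ 3-form \(\bph\) of \cite[Thm.~21]{FFKM} is constructed so that, for some small \(\varepsilon\in(0,\frac14)\):
\begin{itemize}
\item[(a)] \(\bph=\varphi\) outside the tubes of radius \(\varepsilon\);
\item[(b)] \(\bph=\Psi(\bom)\) on the tubes of radius \(\varepsilon/2\), where \(\bom\) is a K\"ahler form on \(\widetilde X\) which equals \(\omega_0\) on a neighbourhood of \(\{|w|^2+|z|^2\geqslant\varepsilon^2/4\}\).
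\end{itemize}
No other property of \(\bph\) will be used, and Theorem \ref{FFKM-UA} needs only (a).

\subsection{Unboundedness}\label{proof-UA}

\begin{proof}[Proof of Theorem \ref{FFKM-UA}]
On the tubes of radius \(\varepsilon\), the coordinate \(x^2\) is within \(\varepsilon<\frac14\) of \(\frac12\Z\). Choose a smooth, even function \(b:\R/\Z\to[0,\infty)\), not identically zero, whose support is at distance greater than \(\varepsilon\) from \(\{0,\frac12\}\). The 2-form \(b(x^2)\theta^{25}\) is \(\I\)-invariant and vanishes on the tubes, so it defines a smooth 2-form on \(\bM\). Since \(\theta^2=\dd x^2\) and \(\dd\theta^5=\theta^{13}\),
\[
\dd\big(b(x^2)\,\theta^{25}\big)=b(x^2)\,\theta^{123}.
\]
Near the support of \(b(x^2)\) one has \(\bph=\varphi\) and \(\bph_H=\theta^{123}\). Now apply Proposition \ref{criterion} with \(u=b(x^2)\).
\end{proof}

\section{The large volume limit of \((\bM,\bph)\)}\label{limit}

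The forms just constructed do not stretch the singular fibres, so a different family is needed in order to see all of \(B\) in the limit. Below, constants implicit in \(O(\cdot)\) are independent of \(\mu\) and \(\delta\). For quadratic forms, a factor \(1+O(\delta)\) denotes a two-sided inequality.

\subsection{Flattening \(\varphi\) near the singular fibres}

As in \cite{FFKM}, the first step is to make \(\varphi\) flat near \(S\). Here the cut-off depends only on \(w\), which keeps the fibres coassociative.

\begin{Lem}\label{flatten}
There is \(\delta_0\in(0,\frac18)\) such that, for each \(\delta\in(0,\delta_0]\), there is an \(\I\)-invariant \g\ 3-form \(\varphi_\delta\) on \(\M\) with these properties:
\begin{enumerate}
\item \(\varphi_\delta-\varphi\) is exact, is supported in \(Z_{2\delta}\), and has \(C^0\)-norm \(O(\delta)\);
\item \(\varphi_\delta=\Psi(\omega_0)\) on \(Z_\delta\);
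\item \(V=\ker\dd q\) is coassociative for \(\varphi_\delta\).
\end{enumerate}
\end{Lem}

\begin{proof}
Work in a chart on each component of \(Z_{1/4}\). The form \(\sigma=\varphi-\Psi(\omega_0)\) is closed and \(\I\)-invariant. By \eqref{theta-y}, its coefficients depend only on \(w\) and vanish at \(w=0\). Let \(m_t\) multiply \(w\) by \(t\) and fix the other coordinates. Put \(\xi=y^1\partial_{y^1}+y^2\partial_{y^2}\) and
\[
\eta=\int_0^1m_t^*(\iota_\xi\sigma)\,\frac{\dd t}{t}.
\]
Then \(\dd\eta=m_1^*\sigma-m_0^*\sigma=\sigma\). The form \(\eta\) is \(\I\)-invariant, and its coefficients depend only on \(w\) and are \(O(|w|^2)\). Fix a smooth function \(\chi\) equal to 1 near \([0,1]\) and to 0 near \([2,\infty)\), and define
\[
\varphi_\delta=\varphi-\dd\big(\chi(|w|/\delta)\,\eta\big).
\]
The correction has size \(O(\delta)+O(\delta^{-1}\cdot\delta^2)\). This gives (1) and (2), and shows that \(\varphi_\delta\) is a \g\ 3-form when \(\delta\) is small. On a fibre of \(q\), the form \(\chi(|w|/\delta)\eta\) has constant coefficients and is therefore closed. This gives (3).
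\end{proof}

From now on \(g_H\) and \(g_V\) refer to \(\varphi_\delta\). The horizontal parts of a form and of its metric depend smoothly on the form. Hence, by (1), and after decreasing \(\delta_0\) if necessary,
\begin{equation}\label{near}
g_H=(1+O(\delta))\,q^*g_B,\qquad(\varphi_\delta)_H=u\,\theta^{123},\qquad u=1+O(\delta)\in[\tfrac12,2].
\end{equation}

\subsection{The family \(\bph^\mu\)}

Define \(\nu:\widetilde X\to(0,\infty)\) by \(2\bom^2=\nu^2\,\Omega\w\overline\Omega\). It equals 1 outside a compact set, so it has a positive minimum. Fix a constant \(c>\max\{1,\ \varepsilon/\delta_0,\ 1/\min\nu\}\), and for \(\mu\geqslant1\) put
\[
\delta=\delta_0/\mu,\qquad k=c\mu^3.
\]
Choose a smooth function \(F:\M\to[\mu^6,k^2]\) which equals \(k^2\) on \(Z_{\delta/2}\), equals \(\mu^6\) outside \(Z_{3\delta/4}\), and depends only on \(|w|\) in between.

The \emph{core} about a component of \(S\) is \(\{k^2|w|^2+|z|^2\leqslant\varepsilon^2/4\}\times T\). By the choice of \(c\), it lies both in \(Z_{\delta/2}\) and in the tube of radius \(\varepsilon\). The linear map \((w,z)\mapsto(kw,z)\) lifts to a biholomorphism \(h\) of \(\widetilde X\), with \(h^*\Omega=k\Omega\). Define
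\[
\bph^\mu=\begin{cases}\Psi(h^*\bom)&\text{on the cores},\\ \varphi_\delta+(F-1)\,\theta^{123}&\text{elsewhere}.\end{cases}
\]
Both expressions are closed, and near the boundary of a core both equal \(\Psi(k^2\dd y^{12}+\dd y^{56})\). Thus \(\bph^\mu\) is a smooth, closed 3-form on \(\bM\). Lemma \ref{scaling} now shows that it is a \g\ 3-form and computes the metric \(g^\mu=\mu^{-4}g_{\bph^\mu}\) of \(\mu^{-6}\bph^\mu\). There are two overlapping regions.

\emph{Outside \(Z_{3\delta/4}\).} Here \(\bph^\mu=\varphi_\delta+(s-1)(\varphi_\delta)_H\), where \(s=1+(\mu^6-1)/u\). The ratio \(s/\mu^6\) lies between \(1\) and \(1/u\). By Lemma \ref{scaling}(1) and \eqref{near}, \(\bph^\mu\) is a \g\ 3-form and
\begin{equation}\label{outer}
g^\mu=(s/\mu^6)^{2/3}g_H+\mu^{-4}s^{-1/3}g_V=(1+O(\delta))\,\pi^*g_B+O(\mu^{-6})\,g_V.
\end{equation}
Outside \(Z_{1/4}\) one has \(s=\mu^6\) and \(\vol_{\bph^\mu}=\mu^2\vol_\varphi\), so \(\CH(\bph^\mu)\to\infty\).

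\emph{Inside \(Z_\delta\).} Here \(\bph^\mu=\Psi(\omega^\mu)\), where the K\"ahler form \(\omega^\mu\) is \(h^*\bom\) on the cores and \(F\dd y^{12}+\dd y^{56}\) off them. The corresponding function \(\nu^\mu\) in Lemma \ref{scaling}(2) is \(k\,(\nu\circ h)\) on the cores and \(\sqrt F\) off them. In both cases \(\nu^\mu\geqslant\mu^3\); this is the purpose of the constant \(c\). So \(\bph^\mu\) is a \g\ 3-form, with
\[
g^\mu=\mu^{-4}(\nu^\mu)^{4/3}(\dd y^3)^2+\mu^{-4}(\nu^\mu)^{-2/3}\big[(\dd y^4)^2+(\dd y^7)^2+g_{\omega^\mu}\big].
\]
Consequently
\begin{equation}\label{inner}
g^\mu\geqslant(\dd x^3)^2,\qquad\text{and}\qquad g^\mu\leqslant\mu^{-6}g_{\omega^\mu}\ \text{ on the fibres of the projection to }T.
\end{equation}

\begin{Prop}\label{class}
For every \(\mu\geqslant1\), the form \(\bph^\mu-\bph\) is exact.
\end{Prop}

\begin{proof}
Let \(U\subset\bM\) be the union of the tubes of radius \(\frac14\), and let \(U'\) be the complement of the closed tubes of radius \(\varepsilon\). Each component of \(U\cap U'\) is homotopy equivalent to \(\mathbb{RP}^3\times T\). Its real cohomology is pulled back from \(T\), so \(H^2(U)\to H^2(U\cap U')\) is onto. By Mayer--Vietoris, \(H^3(\bM)\to H^3(U)\oplus H^3(U')\) is injective. It therefore suffices to prove exactness on \(U\) and on \(U'\) separately.

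Each component of \(U\) deformation retracts onto \(E\times T\). By (b), the pull-back of \(\bph^\mu-\bph\) to \(E\times T\) is \(\dd y^3\w(h^*\bom-\bom)|_E\). This is exact, because \(h\) maps \(E\) to itself with degree one.

On \(U'\), by (a), the difference is \((\varphi_\delta-\varphi)+(F-1)\theta^{123}\). This is an \(\I\)-invariant form defined on all of \(\M\), and its first term is exact. The second term is pulled back from the base 3-torus, so it is cohomologous to a constant multiple of \(\theta^{123}=\dd\theta^{25}\), and is exact too. Averaging a primitive over \(\I\) gives a primitive on \(U'\).
\end{proof}

\subsection{Estimates on \(d^\mu\)}

\begin{proof}[Proof of Theorem \ref{FFKM-CT}]
It has been shown that \(\bph^\mu\in[\bph]_+\) and \(\CH(\bph^\mu)\to\infty\). Since \(\pi\) is surjective and \(\delta=O(\mu^{-1})\), it remains to prove that \(d^\mu(x,y)=d_B(\pi x,\pi y)+O(\delta)\), uniformly in \(x\) and \(y\).

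\emph{Lower bound.} Let \(r:P\to P\) be the identity outside the four discs \(\{|w|<\frac14\}\). On each disc, let it act radially by
\[
|w|\mapsto\frac{\max\{|w|-\delta,\,0\}}{1-4\delta}.
\]
This map is \((1-4\delta)^{-1}\)-Lipschitz, moves points by at most \(\delta\), and crushes each \(\delta\)-disc to its centre. Put \(R=(r\times\mathrm{Id})\circ\pi:\bM\to B\). On \(Z_\delta\), the first component of \(R\) is locally constant, so \(R\) is locally 1-Lipschitz by \eqref{inner}. Outside the closure of \(Z_{3\delta/4}\), it is locally \((1+O(\delta))\)-Lipschitz by \eqref{outer}. These two open sets cover \(\bM\), so
\[
d_B(\pi x,\pi y)-2\delta\leqslant d_B(Rx,Ry)\leqslant(1+O(\delta))\,d^\mu(x,y).
\]
As \(B\) has finite diameter, \(d^\mu(x,y)\geqslant d_B(\pi x,\pi y)-O(\delta)\).

\emph{Upper bound.} First, any point of \(Z_\delta\) can be joined to \(\{|w|=\delta\}\) by a short path along which the \(T\)-coordinate is constant. If the point lies in a core, begin by moving to the boundary of the core. This takes \(g_{\omega^\mu}\)-length \(O(1)\), since \(h\) maps each slice of the core isometrically onto a fixed compact region of \((\widetilde X,\bom)\). Next increase \(|w|\) along a ray, keeping \(z\) fixed. The ray does not enter a core, and its \(g_{\omega^\mu}\)-length is at most \(k\delta\). By \eqref{inner}, the whole path has \(g^\mu\)-length at most \(\mu^{-3}(O(1)+k\delta)=O(\delta)\). The images of its endpoints in \(B\) are at most \(2\delta\) apart.

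It is therefore enough to treat \(x,y\notin Z_\delta\). Let \(P_\delta\) be the complement in \(P\) of the four open \(\delta\)-discs. A path in \(P\) with endpoints in \(P_\delta\) can be diverted into \(P_\delta\) at a cost of \(O(\delta)\) in length: for each disc in turn, replace the part between the first and last visits by an arc of the boundary circle. Hence the intrinsic distance in \(P_\delta\times S^1\) is at most \(d_B+O(\delta)\). Over \(P_\delta\times S^1\), the map \(\pi\) is a \(\mathbb T^4\)-bundle. By \eqref{outer}, and since the metrics of the forms \(\varphi_\delta\) are uniformly equivalent to \(g_\varphi\), Lemma \ref{lift} applies with \(L=1+O(\delta)\) and \(D=O(\mu^{-3})\). This gives \(d^\mu(x,y)\leqslant d_B(\pi x,\pi y)+O(\delta)\), as required.
\end{proof}

\begin{thebibliography}{10}

\bibitem{dBT} P. de Bartolomeis and A. Tomassini, \emph{On solvable generalized Calabi--Yau manifolds}, Ann. Inst. Fourier \textbf{56} (2006), 1281--1296.

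\bibitem{Bry} R. L. Bryant, \emph{Some remarks on \g-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005 (2006), 75--109.

\bibitem{BBI} D. Burago, Y. Burago and S. Ivanov, \emph{A course in metric geometry}, Grad. Stud. Math. \textbf{33}, Amer. Math. Soc., 2001.

\bibitem{Don} S. Donaldson, \emph{Adiabatic limits of co-associative Kovalev--Lefschetz fibrations}, in Algebra, geometry, and physics in the 21st century, Progr. Math. \textbf{324}, Birkh\"auser, 2017; arXiv:1603.08391.

\bibitem{Fer} M. Fern\'andez, \emph{A family of compact solvable \g-calibrated manifolds}, Tohoku Math. J. \textbf{39} (1987), 287--289.

\bibitem{FFKM} M. Fern\'andez, A. Fino, A. Kovalev and V. Mu\~noz, \emph{A compact \g-calibrated manifold with first Betti number \(b_1=1\)}, Adv. Math. \textbf{381} (2021), 107623; arXiv:1808.07144.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982), 47--157.

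\bibitem{Hit} N. Hitchin, \emph{The geometry of three-forms in six and seven dimensions}, arXiv:math/0010054.

\bibitem{May1} L. H. Mayther, \emph{Unboundedness above of the Hitchin functional on \g\ 3-forms and associated collapsing results}, arXiv:2308.07315.

\bibitem{May2} L. H. Mayther, \emph{A general collapsing result for families of stratified Riemannian metrics on orbifolds}, arXiv:2308.05016.

\end{thebibliography}

\end{document}
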